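\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\rbb}{\mathbb{R}}
\newcommand{\cbb}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\ccr}{CCR}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
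\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{Relative entropy of arbitrary quasifree states on general CCR algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the relative entropy between any two quasifree states on any CCR algebra. The states may differ in covariance as well as in mean, the symplectic form may be degenerate, and nothing is assumed about purity, faithfulness or type. The entropy is an average of classical log-determinant divergences. Rewriting it in terms of the two single-particle modular Hamiltonians, we obtain a necessary and sufficient condition for its finiteness. This extends the formula of Bostelmann, Cadamuro and Del Vecchio, which covers equal covariances. We also show that their lower estimate for the second derivative of the entropy along an increasing family of subalgebras holds without the hypothesis of differential modular position, and for all states of finite entropy. As an application, every quasifree Hadamard state of the massive scalar field has finite entropy relative to the Minkowski vacuum in bounded regions.
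\end{abstract}

\section{Introduction}

The relative entropy of two states measures how well a given algebra of observables can tell them apart. Araki's definition \cite{Ara76,OP04} applies to every von Neumann algebra. This matters in quantum field theory, where local algebras are of type III and carry no density matrices. However, the definition involves a relative modular operator, which is seldom known.

For linear Bose fields, the basic states are the quasifree ones, specified by a mean and a covariance. When two such states have the \emph{same} covariance, their relative entropy is well understood. After work on factorial standard subspaces \cite{Lon19,CGP19,CLR20}, Bostelmann, Cadamuro and Del Vecchio \cite[Theorem~2.13]{BCD22} expressed it by single-particle modular data for an arbitrary subspace and a possibly nonpure reference state.

But the covariances differ as soon as one compares two temperatures, two Hadamard states, or a state with the product of its marginals. Closed formulas are then known for finitely many modes \cite{Che05,PLOB17,Par21}. In field theory there are computations and bounds for particular excitations (see \cite{Fro26} for an account, and \cite{FS26,CMS26}), and a formula for the mutual information of free fermions \cite{LX18}. Quasi-equivalence of general quasifree states was characterized by Araki and Yamagami \cite{AY82}. We are not aware of a result of the same generality for their relative entropy.

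A single oscillator shows both the difficulty and the way around it. Take two thermal states with mean occupation numbers $(\nu_j-1)/2$ and von Neumann entropies $H_j$, $j=0,1$. With $\eta(x):=x-\log(1+x)$, their relative entropy is
\begin{equation}\label{eq:onemode}
 S(\omega_1\|\omega_0)=\frac{\nu_1-\nu_0}{2}\log\frac{\nu_0+1}{\nu_0-1}-H_1+H_0
 =\frac12\int_{-1}^{1}\eta\Big(\frac{\nu_1-\nu_0}{\nu_0+\lambda}\Big)\,d\lambda .
\end{equation}
The first expression is the usual one; its many-mode version is a difference of terms that diverge for local algebras. The second has a nonnegative integrand, and its many-mode version increases pointwise in $\lambda$ when modes are added. It therefore passes to infinite systems with no cancellations to control.

Our main result, Theorem~\ref{thm:main}, is the general form of \eqref{eq:onemode}. Let $\omega_0,\omega_1$ be quasifree states with covariances $\tau_0,\tau_1$ and mean difference $m$, on the CCR algebra of a symplectic form $\sigma$. Their relative entropy is infinite unless the covariances define equivalent seminorms for which $m$ is bounded. In that case write $i\sigma=\tau_0(\cdot,D_0\,\cdot)$, $\tau_1-\tau_0=\tau_0(\cdot,X\,\cdot)$ and $m=\tau_0(v,\cdot)$. Then
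\begin{equation}\label{eq:intro}
 S(\omega_1\|\omega_0)=\frac12\int_0^1\Big[\Tr\eta\big((1+\lambda D_0)^{-1/2}X(1+\lambda D_0)^{-1/2}\big)
 +\big\langle v,(1+\lambda D_0)^{-1}v\big\rangle\Big]d\lambda .
\end{equation}
The theorem of \cite{BCD22} is the case $X=0$. In Theorem~\ref{thm:modular} we express \eqref{eq:intro} by the spectral measures of the two modular Hamiltonians and determine exactly when it is finite. The closest precedent for the method is due to Miller \cite{Mil24}, who wrote the Gibbs matrix of a faithful Gaussian state with finitely many modes as an integral of $(\tau+i\lambda\sigma)^{-1}$ in order to study the Kubo--Mori metric. Approximation by finite-dimensional subspaces was used in \cite{LX18,BCD22}.

The second topic of \cite{BCD22} is the entropy $S_t$ along an increasing family of subalgebras. For half-sided modular inclusions, $S_t$ is convex; this is the Quantum Null Energy Condition. It was proved for coherent states in \cite{CLR20,CLRR22} and for large classes of states in \cite{CF20,HL25}, and the remaining assumptions were removed in \cite{Fau26}. Spacelike translations of wedges are treated in \cite{HLM26b}. For general families convexity fails. In its place, \cite[Theorem~3.9]{BCD22} gives a lower estimate on $d^2S_t/dt^2$ by ``bulk'' and ``boundary'' derivatives of a function $T(s,t)$. That function is defined only for coherent states, and only if the subspaces are in \emph{differential modular position}.

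We remove both restrictions. In Theorem~\ref{thm:second} we obtain the estimate for every increasing family of $C^*$-algebras and every state of finite entropy, with a function $T$ defined by minimizing the growth of entropy over extensions of the state. The definition is inspired by Wall's ``ant'' principle \cite{Wal17,CF20}. Using \eqref{eq:intro}, we prove that this $T$ equals the function of \cite{BCD22} whenever the latter exists (Theorem~\ref{thm:agree}).

Sec.~\ref{sec:quasifree} establishes the entropy formula and the finiteness criterion, and Sec.~\ref{sec:families} deals with families of subalgebras. Sec.~\ref{sec:examples} treats mutual information, Hadamard states, and a family of wedges that is not in differential modular position. Sec.~\ref{sec:conclusions} lists what remains open. The appendix states the general facts on relative entropy that we use.

\section{Entropies of quasifree states}\label{sec:quasifree}

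After fixing the single-particle data (Sec.~\ref{sec:single}), we treat finitely many degrees of freedom (Sec.~\ref{sec:finite}) and then the general case (Sec.~\ref{sec:general}). Sec.~\ref{sec:modular} contains the modular form of the result, and Sec.~\ref{sec:nongauss} a consequence for states that are not quasifree.

\subsection{Single-particle data}\label{sec:single}

Let $\lcal$ be a real vector space with an antisymmetric bilinear form $\sigma$, which may be degenerate. The $C^*$-algebra $\A_\lcal=\ccr(\lcal,\sigma)$ is generated by unitaries $W(f)$ with $W(f)W(g)=e^{-i\sigma(f,g)}W(f+g)$. In a regular representation we write $W(f)=e^{i\phi(f)}$. We abbreviate the relative entropy on $\A_\lcal$ by $S_\lcal(\cdot\|\cdot)$.

\begin{definition}
A \emph{covariance} is a positive semidefinite symmetric bilinear form $\tau$ on $\lcal$ such that $\sigma(f,g)^2\le\tau(f,f)\tau(g,g)$. The \emph{quasifree state} with covariance $\tau$ and mean $m$, a real linear functional on $\lcal$, is given by
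\[
 \omega_{\tau,m}(W(f))=e^{im(f)-\tau(f,f)/2}.
\]
Two such states $\omega_j=\omega_{\tau_j,m_j}$, $j=0,1$, are \emph{comparable} if there is $C\ge1$ such that, with $m:=m_1-m_0$,
\begin{equation}\label{eq:comparable}
 C^{-1}\tau_0(f,f)\le\tau_1(f,f)\le C\tau_0(f,f),\qquad m(f)^2\le C\tau_0(f,f)\qquad(f\in\lcal).
\end{equation}
\end{definition}

For instance, the coherent excitation $\omega_{\tau,0}(W(g)^*\,\cdot\,W(g))$ is quasifree with covariance $\tau$ and mean $2\sigma(g,\cdot)$.

Let $\omega_0,\omega_1$ be comparable. If $\tau_0(f,f)=0$, then $W(f)$ is the same scalar in both GNS representations. Replacing $\lcal$ by an algebraic complement of the space of these $f$ does not change the relative entropy, so we may assume that $\tau_0$ is positive definite. We extend bilinear forms sesquilinearly, and functionals linearly, to the complexification $\lcal_\cbb$. Let $\hcal$ be the completion of $\lcal_\cbb$ in the scalar product $\langle\cdot,\cdot\rangle=\tau_0$, which is antilinear in the first argument, and let $\Gamma$ be its complex conjugation. Define bounded self-adjoint operators $D_0,D_1,X$ and a vector $v$ by
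\begin{equation}\label{eq:data}
 i\sigma=\langle\cdot,D_0\,\cdot\rangle,\quad \tau_1=\langle\cdot,(1+X)\,\cdot\rangle,\quad m=\langle v,\cdot\rangle,\quad
 D_1=(1+X)^{-1/2}D_0(1+X)^{-1/2}.
\end{equation}
The operator $D_1$ represents $i\sigma$ with respect to $\tau_1$, transported to $\hcal$ by the unitary $(1+X)^{1/2}$. Thus $\|D_j\|\le1$, and we have $\Gamma D_j\Gamma=-D_j$, $\Gamma X\Gamma=X$, $\Gamma v=v$.

The $D_j$ encode the modular data (cf.~\cite{Lon22}). Indeed, the single-particle norm of $f\in\lcal_\cbb$ in the state $\omega_0$ is given by $\langle f,(1+D_0)f\rangle$, and that of $\Gamma f$ by $\langle f,(1-D_0)f\rangle$. So the modular operator is $(1-D_0)(1+D_0)^{-1}$, and the modular Hamiltonians are
\begin{equation}
 K_j=2\artanh D_j .
\end{equation}
We read $K_j$ as $\pm\infty$ where $D_j=\pm1$. In the terminology of \cite{BCD22}, these eigenspaces are the nonseparating part and $\ker D_j$ is the abelian part. We will not need to split them off.

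For $|\lambda|<1$, the forms $A_j^\lambda:=\tau_j+i\lambda\sigma$ satisfy $(1-|\lambda|)\tau_j\le A_j^\lambda\le2\tau_j$. We set
\begin{equation}\label{eq:xlambda}
 X_\lambda:=(1+\lambda D_0)^{-1/2}X(1+\lambda D_0)^{-1/2},\qquad
 \|\ell\|_\lambda:=\sup\{|\ell(f)|:f\in\lcal_\cbb,\ A_0^\lambda(f,f)\le1\},
\end{equation}
where $\ell$ is a linear functional. Up to unitary equivalence, $1+X_\lambda$ represents $A_1^\lambda$ with respect to $A_0^\lambda$. Hence
\begin{equation}\label{eq:lower}
 1+X_\lambda\ge\frac{1-|\lambda|}{2C},\qquad\text{and also}\qquad\|m\|_\lambda^2=\langle v,(1+\lambda D_0)^{-1}v\rangle .
\end{equation}

Recall that $\eta(x)=x-\log(1+x)$, a nonnegative convex function on $(-1,\infty)$. Let $A,A'$ be positive definite sesquilinear forms on a complex vector space $V$. For a finite-dimensional subspace $F$, represent their restrictions by matrices $A_F,A_F'$ and put
\[
 d_F(A'\|A):=\tr\eta(A_F^{-1}A_F'-1)=\tr\big(A_F^{-1}A'_F-1\big)-\log\det A_F^{-1}A_F' .
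\]
This is the Kullback--Leibler divergence of two complex Gaussian distributions. Its basic properties are classical; we include the short proof.

\begin{lemma}\label{lem:logdet}
\begin{enumerate}[(a)]
 \item $d_F(A'\|A)$ increases with $F$.
 \item $d_F(A'+N\|A+N)\le d_F(A'\|A)$ for every positive definite form $N$.
 \item If $A'=A(\cdot,(1+Z)\,\cdot)$, where $1+Z$ is bounded with bounded inverse on the $A$-completion of $V$, then $\sup_F d_F(A'\|A)=\Tr\eta(Z)\in[0,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (c), let $P_F$ be the orthogonal projector onto $F$, and let $(e_i)$ be an orthonormal basis of $F$ that diagonalizes $P_FZP_F$. By Jensen's inequality,
\[
 d_F(A'\|A)=\sum_i\eta(\langle e_i,Ze_i\rangle)\le\sum_i\langle e_i,\eta(Z)e_i\rangle\le\Tr\eta(Z).
\]
For finite-dimensional $V$ this proves (a). Part (b) follows by restricting $A'\oplus N$ and $A\oplus N$ to the diagonal of $F\oplus F$. Finally, $P_FZP_F\to Z$ strongly as $F$ increases, with spectra in a fixed compact subset of $(-1,\infty)$. So $\eta(P_FZP_F)\to\eta(Z)$ strongly, and lower semicontinuity of the trace completes the proof of (c).
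\end{proof}

\subsection{Finitely many degrees of freedom}\label{sec:finite}

In this subsection $\lcal$ is finite-dimensional. Choose a basis $(e_a)$ consisting of a basis of $\ncal:=\ker\sigma$, with $k$ elements, and a symplectic basis of a complement, with $2n$ elements. We identify forms with their matrices in this basis. Represent the central fields by the coordinates of $\rbb^k$, and the others by $\sqrt2$ times position and momentum on $L^2(\rbb^n)$. The Weyl operators then generate
\[
 \mcal=L^\infty(\rbb^k)\,\bar\otimes\,B(L^2(\rbb^n)),\qquad\text{with the trace }\ \Tr_\mcal=\int dx\,\tr .
\]
For a density $\rho$ with respect to this trace, write $H(\rho)=-\Tr_\mcal\rho\log\rho$.

\begin{lemma}\label{lem:density}
Let $\tau+i\sigma$ be positive definite. Then $\omega_{\tau,m}$ has a density $\rho$ with
\begin{align}
 -\log\rho&=\frac12\sum_{a,b}G^{ab}\big(\phi(e_a)-m(e_a)\big)\big(\phi(e_b)-m(e_b)\big)+\mathrm{const},
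 \qquad G=\frac12\int_{-1}^1(\tau+i\lambda\sigma)^{-1}d\lambda,\label{eq:gibbs}\\
 H(\rho)&=\frac14\int_{-1}^1\log\det(\tau+i\lambda\sigma)\,d\lambda+c_{k,n},\label{eq:vn}
\end{align}
where $c_{k,n}$ depends only on $k$ and $n$.
\end{lemma}

\begin{proof}
The mean can be removed by a trace-preserving automorphism of $\mcal$, so let $m=0$. By Williamson's theorem, the $\tau$-orthogonal complement of $\ncal$ has a symplectic basis in which $\tau=\operatorname{diag}(\nu_1,\nu_1,\dots,\nu_n,\nu_n)$, and $\nu_j>1$ by assumption. Keep the given basis of $\ncal$. The change of basis is a symplectic map combined with a shear along $\ncal$. It has determinant one and is implemented by a unitary in $\mcal$, namely a metaplectic operator times an $x$-dependent Weyl operator. It thus suffices to check both formulas in the new basis.

There the state is a product. One factor is a classical Gaussian with covariance $\tau_\ncal$, the restriction of $\tau$ to $\ncal$. For it, $G=\tau_\ncal^{-1}$ and $H=\frac12\log\det(2\pi e\,\tau_\ncal)$, as claimed. The other factors are thermal states of one oscillator. For these, $G=\arcoth(\nu)\cdot 1$ and $H=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2$. The formulas now follow from
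\[
 \frac12\int_{-1}^1\begin{pmatrix}\nu&i\lambda\\-i\lambda&\nu\end{pmatrix}^{-1}d\lambda=\arcoth(\nu)\cdot1,
 \qquad \frac14\int_{-1}^1\log(\nu^2-\lambda^2)\,d\lambda=H+\log2-1 .\qedhere
\]
\end{proof}

To reach nonfaithful states we add noise. Fix a positive definite form $\tau_*$, and for $\epsilon>0$ let
\[
 N_\epsilon(W(f))=e^{-\epsilon\tau_*(f,f)/2}\,W(f).
\]
This map is a Gaussian average of the automorphisms $W(f)\mapsto e^{i\ell(f)}W(f)$, so it is unital and completely positive. It tends pointwise to the identity as $\epsilon\to0$. By monotonicity and lower semicontinuity (Lemma~\ref{lem:facts}(b)), any two states satisfy
\begin{equation}\label{eq:noise}
 \lim_{\epsilon\searrow0}S_\lcal(\psi\circ N_\epsilon\|\psi'\circ N_\epsilon)=S_\lcal(\psi\|\psi').
\end{equation}

\begin{proposition}\label{prop:finite}
If $\lcal$ is finite-dimensional and $\tau_0,\tau_1$ are positive definite, then
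\begin{equation}\label{eq:finite}
 S_\lcal(\omega_1\|\omega_0)=\frac12\int_0^1\Big[d_{\lcal_\cbb}(A_1^\lambda\|A_0^\lambda)+\|m\|_\lambda^2\Big]d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
First suppose that both $\tau_j+i\sigma$ are positive definite, and let $\rho_j,G_j$ be as in Lemma~\ref{lem:density}. By Lemma~\ref{lem:facts}(d),
\begin{align*}
 S_\lcal(\omega_1\|\omega_0)&=H(\rho_0)-H(\rho_1)+\tfrac12\tr G_0(\tau_1-\tau_0)+\tfrac12m^TG_0m\\
 &=\frac14\int_{-1}^1\Big[\tr\big((A_0^\lambda)^{-1}A_1^\lambda-1\big)-\log\det(A_0^\lambda)^{-1}A_1^\lambda+m^T(A_0^\lambda)^{-1}m\Big]d\lambda .
\end{align*}
The integrand is even because $A_j^{-\lambda}$ is the transpose of $A_j^\lambda$. This gives \eqref{eq:finite}.

In general, apply this to $\omega_j\circ N_\epsilon$, which has covariance $\tau_j+\epsilon\tau_*$. The left-hand sides converge by \eqref{eq:noise}. The integrands converge for each $\lambda\in[0,1)$, and by Lemma~\ref{lem:logdet}(b) they are bounded above by their limit. By Fatou's lemma the integrals converge as well, whether or not the limit is finite.
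\end{proof}

\subsection{The general formula}\label{sec:general}

Now let $\lcal$ be arbitrary again. Both sides of \eqref{eq:finite} increase with the space, and this leads to our main result.

\begin{theorem}\label{thm:main}
Let $\omega_0,\omega_1$ be any two quasifree states on $\ccr(\lcal,\sigma)$. If they are not comparable, then $S_\lcal(\omega_1\|\omega_0)=\infty$. If they are comparable, then, as an identity in $[0,\infty]$,
\begin{equation}\label{eq:main}
 S_\lcal(\omega_1\|\omega_0)=\frac12\int_0^1\Big[\Tr\big(X_\lambda-\log(1+X_\lambda)\big)+\big\langle v,(1+\lambda D_0)^{-1}v\big\rangle\Big]d\lambda .
\end{equation}
\end{theorem}

\begin{proof}
On the abelian subalgebra $\A_{\rbb f}$, the states are normal distributions with means $m_j(f)$ and variances $\tau_j(f,f)$. If one of them is a point mass, their divergence is infinite unless they coincide. Otherwise it is
\[
 \frac12\,\eta\Big(\frac{\tau_1(f,f)}{\tau_0(f,f)}-1\Big)+\frac{m(f)^2}{2\tau_0(f,f)} .
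\]
These divergences are bounded by $S_\lcal(\omega_1\|\omega_0)$, and $\eta$ diverges at $-1$ and at $\infty$. So finite entropy forces \eqref{eq:comparable}.

Let the states be comparable. By Lemma~\ref{lem:facts}(c) and Proposition~\ref{prop:finite},
\[
 S_\lcal(\omega_1\|\omega_0)=\sup_F\frac12\int_0^1I_F(\lambda)\,d\lambda,\qquad
 I_F(\lambda):=d_{F_\cbb}(A_1^\lambda\|A_0^\lambda)+\|m\restriction F\|_\lambda^2,
\]
where $F$ runs through the finite-dimensional subspaces of $\lcal$. By Lemma~\ref{lem:logdet}(a), the $I_F$ form an increasing net of nonnegative continuous functions on $[0,1)$. For such nets, the supremum commutes with the integral. Every finite-dimensional subspace of $\lcal_\cbb$ lies in some $F_\cbb$, so by Lemma~\ref{lem:logdet}(c) and \eqref{eq:lower}, $\sup_FI_F(\lambda)$ is the integrand in \eqref{eq:main}.
\end{proof}

Mean and covariance contribute separately to \eqref{eq:main}. That is,
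\begin{equation}\label{eq:split}
 S_\lcal(\omega_{\tau_1,m}\|\omega_{\tau_0,0})=S_\lcal(\omega_{\tau_1,0}\|\omega_{\tau_0,0})+S_\lcal(\omega_{\tau_0,m}\|\omega_{\tau_0,0}).
\end{equation}
We also note an upper bound that involves the modular data of $\omega_0$ only.

\begin{corollary}\label{cor:nuclear}
Suppose that \eqref{eq:comparable} holds and that $\tau_1-\tau_0=\sum_j\pm\,\ell_j\otimes\ell_j$ for real functionals $\ell_j$ with $\sum_j\|\ell_j\|_0^2<\infty$. Then
\[
 S_\lcal(\omega_1\|\omega_0)\le\frac12\int_0^1\Big[\|m\|_\lambda^2+\log\Big(\frac{2eC}{1-\lambda}\Big)\sum_j\|\ell_j\|_\lambda^2\Big]d\lambda .
\]
\end{corollary}

\begin{proof}
If $0<\delta<1$ and $1+x\ge\delta$, then $\eta(x)\le|x|\log(e/\delta)$. For $x\ge0$ this follows from $\eta(x)\le x$. For $x<0$, convexity gives $\eta(x)/|x|\le\eta(\delta-1)/(1-\delta)\le\log(1/\delta)$. Now use \eqref{eq:lower} and $\Tr|X_\lambda|\le\sum_j\|\ell_j\|_\lambda^2$.
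\end{proof}

\subsection{Modular form and finiteness}\label{sec:modular}

Suppose that the states are comparable and that $X$ is a Hilbert--Schmidt operator. Let $E_j$ be the spectral measure of $D_j=\tanh(K_j/2)$, and put $Y:=X(1+X)^{-1/2}$. Left multiplication by $D_0$ and right multiplication by $D_1$ commute on the Hilbert--Schmidt class. Their joint spectral measure in the vector $Y$ is a finite measure $\mu$ on $[-1,1]^2$, with
\begin{equation}
 \mu(I\times J)=\|E_0(I)\,Y\,E_1(J)\|_{\mathrm{HS}}^2 .
\end{equation}
Conjugation with $\Gamma$ shows that $\mu$ is invariant under $(a,b)\mapsto(-a,-b)$. We need two universal functions on $[-1,1]^2$,
\begin{equation}\label{eq:kernels}
 \kappa(a,b):=\frac12\int_0^1\frac{a\,(1-r)\,dr}{(1-ra)^2(1-rb)},\qquad
 w(a,b):=\frac{1+\log_+\frac{1-b}{1-a}}{2-a-b},
\end{equation}
where $\log_+=\max(\log,0)$, and $w(1,b):=\infty$. We write $\asymp$ for equality up to factors bounded above and below by absolute positive constants.

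\begin{lemma}\label{lem:kernel}
For $a\le\frac12$, both $\kappa$ and $w$ are bounded. For $a\ge\frac12$, one has $\kappa\asymp w$.
\end{lemma}

\begin{proof}
The first claim follows from $1-r\le1-rb$ and $1-ra\ge\frac12$. For the second, put $\alpha=1-a\le\frac12$, $\beta=1-b\le2$ and $u=1-r$. Then $1-ra\asymp u+\alpha$ and $1-rb\asymp u+\beta$, so
\[
 \kappa\asymp\int_0^1\frac{u\,du}{(u+\alpha)^2(u+\beta)} .
\]
This diverges if $\alpha=0$. Otherwise let $\gamma=\max(\alpha,\beta)$ and $y=\gamma/\alpha\ge1$. The interval $[0,\alpha]$ contributes at most $1/\gamma$. The remainder is comparable to
\[
 \int_\alpha^1\frac{du}{u(u+\gamma)}=\frac1\gamma\log\frac{1+y}{1+\gamma}.
\]
Since $\gamma\le\min(2,y/2)$, the argument of the logarithm lies between $\max(4/3,y/3)$ and $2y$. Hence $\kappa\asymp(1+\log y)/\gamma\asymp w$.
\end{proof}

\begin{theorem}\label{thm:modular}
For two quasifree states, $S_\lcal(\omega_1\|\omega_0)$ is finite if and only if
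\begin{enumerate}[(i)]
 \item the states are comparable,
 \item $X$ is a Hilbert--Schmidt operator,
 \item $\int w\,d\mu<\infty$, and
 \item $\langle v,|K_0|v\rangle<\infty$.
\end{enumerate}
Whenever (i) and (ii) hold,
\begin{equation}\label{eq:modular}
 S_\lcal(\omega_1\|\omega_0)=\frac12\Tr\big(X-\log(1+X)\big)+\int\kappa\,d\mu+\frac14\big\langle v,K_0\coth(K_0/2)\,v\big\rangle .
\end{equation}
\end{theorem}

\begin{proof}
Condition (i) is necessary by Theorem~\ref{thm:main}, so assume it. On compact subsets of $(-1,\infty)$, $\eta(x)$ lies between positive multiples of $x^2$. Thus for each $\lambda\in[0,1)$, the quantity $\Phi(\lambda):=\Tr\eta(X_\lambda)$ is finite if and only if (ii) holds. So (ii) is necessary too, and we assume it from now on.

The map $\lambda\mapsto X_\lambda$ is smooth in Hilbert--Schmidt norm, with derivative $-\frac12(RX_\lambda+X_\lambda R)$, where $R=D_0(1+\lambda D_0)^{-1}$. As $\eta'(x)=x/(1+x)$, we get $\Phi'(\lambda)=-\Tr\big(R\,X_\lambda(1+X_\lambda)^{-1}X_\lambda\big)$. Next, $1+X+\lambda D_0=(1+X)^{1/2}(1+\lambda D_1)(1+X)^{1/2}$, and so
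\[
 X_\lambda(1+X_\lambda)^{-1}X_\lambda=(1+\lambda D_0)^{-1/2}\,Y(1+\lambda D_1)^{-1}Y\,(1+\lambda D_0)^{-1/2}.
\]
Using the symmetry of $\mu$, we conclude that
\[
 \Phi'(\lambda)=-\int\frac{a\,d\mu(a,b)}{(1+\lambda a)^2(1+\lambda b)}=\int\frac{a\,d\mu(a,b)}{(1-\lambda a)^2(1-\lambda b)} .
\]
Insert this into $\Phi(\lambda)=\Phi(0)+\int_0^\lambda\Phi'(r)\,dr$ and integrate over $\lambda$. Tonelli's theorem applies separately to $a>0$ and $a\le0$, and the second part is finite by Lemma~\ref{lem:kernel}. This gives $\frac12\int_0^1\Phi=\frac12\Phi(0)+\int\kappa\,d\mu$.

The spectral measure of $D_0$ in the real vector $v$ is even, and $\int_0^1(1-\lambda^2a^2)^{-1}d\lambda=a^{-1}\artanh a$. So the mean contributes the last term of \eqref{eq:modular}. That term is finite exactly under (iv), and by Lemma~\ref{lem:kernel} the middle term is finite exactly under (iii).
\end{proof}

\begin{remark}
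For $X=0$ only the last term of \eqref{eq:modular} remains; it is the entropy form of \cite[Theorem~2.13]{BCD22}. For example, the coherent excitation by $g\in\lcal$ has $v=2iD_0g$. Its entropy is $\langle g,D_0K_0g\rangle=\langle g,(1+D_0)K_0g\rangle$, the single-particle expectation value of the modular Hamiltonian, as in \cite{Lon19}. For $\sigma=0$, conditions (iii) and (iv) are automatic, and (i), (ii) are the Feldman--H\'ajek conditions for equivalence of Gaussian measures.
\end{remark}

\begin{remark}
At modular energies $k_0,k_1\ge0$, the weight in (iii) is $w\asymp e^{\min(k_0,k_1)}\big(1+(k_0-k_1)_+\big)$. Condition (iii) does not follow from quasi-equivalence. Take products of thermal oscillator states, with mean occupation $e^{-j}$ of the $j$-th mode for $\omega_0$ and $j^{-2}$ for $\omega_1$. Both are faithful density matrices on the same Fock space. But for large $j$, the $j$-th mode contributes a quantity of order $j^{-2}\log(j^{-2}e^{j})$ to $\int w\,d\mu$, so the entropy is infinite.
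\end{remark}

\subsection{States that are not quasifree}\label{sec:nongauss}

Theorem~\ref{thm:main} also accounts for an explicit part of the entropy of an arbitrary state. For finitely many modes and nondegenerate $\sigma$, the following identity is known; see \cite{MM13}.

\begin{proposition}\label{prop:pyth}
Let $\omega$ be quasifree, and let $\psi$ be any state with $S_\lcal(\psi\|\omega)<\infty$. Then $\psi$ has finite first and second moments. If $\psi^G$ is the quasifree state with the same moments, then
\begin{equation}\label{eq:pyth}
 S_\lcal(\psi\|\omega)=S_\lcal(\psi\|\psi^G)+S_\lcal(\psi^G\|\omega).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:facts}(a), $\psi$ is normal in the GNS representation of $\omega$, hence regular. The distribution $P$ of $\phi(f)$ in $\psi$ has finite divergence from a Gaussian $Q$. The entropy inequality $\epsilon\int x^2dP\le S(P\|Q)+\log\int e^{\epsilon x^2}dQ$, with small $\epsilon$, shows that its second moment is finite. So $\psi^G$ is defined.

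By Lemma~\ref{lem:facts}(c), it suffices to prove \eqref{eq:pyth} for finite-dimensional $\lcal$. Since $(\psi\circ N_\epsilon)^G=\psi^G\circ N_\epsilon$, Eq.~\eqref{eq:noise} lets us assume further that Lemma~\ref{lem:density} applies to $\omega$ and $\psi^G$. The logarithms of their densities are then quadratic in the fields, so each has the same finite expectation value in $\psi$ as in $\psi^G$. Lemma~\ref{lem:facts}(d) now yields \eqref{eq:pyth}.
\end{proof}

\section{Entropies for subalgebras}\label{sec:families}

We turn to the dependence of the entropy on the algebra. We first work with general algebras and states, and then return to CCR algebras to compare with \cite{BCD22}.

\subsection{Minimal growth of entropy}

Let $(\A_t)_{t\in\rbb}$ be any increasing family of unital $C^*$-subalgebras of a $C^*$-algebra $\A$; von Neumann algebras are included. Fix a state $\omega$ on $\A$ and write $S_t(\psi)$ for the entropy of $\psi$ relative to $\omega$ on $\A_t$. Let $\varphi$ be a state with $S_t(\varphi)<\infty$ for all $t$. We ask how much of the growth of $S_t(\varphi)$ is already forced by the restriction of $\varphi$ to $\A_s$.

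\begin{definition}\label{def:T}
For $s\in\rbb$ and $a\le b$, let
\begin{align}
 e_s(a,b)&:=\inf\big\{S_b(\psi)-S_a(\psi):\ \psi\text{ a state on }\A,\ \psi=\varphi\text{ on }\A_s,\ S_b(\psi)<\infty\big\},\label{eq:e}\\
 \bar e_s(a,b)&:=\inf\Big\{\sum_{i=1}^n e_s(t_{i-1},t_i):\ n\ge1,\ a=t_0\le\dots\le t_n=b\Big\}.\notag
\end{align}
We set $T_\varphi(s,t):=S_a(\varphi)+\bar e_s(a,t)$, with any $a\le\min(s,t)$.
\end{definition}

\begin{lemma}\label{lem:T}
The function $T_\varphi$ is well defined and has the following properties.
\begin{enumerate}[(a)]
 \item It is increasing in each variable.
 \item $T_\varphi(s,t)=S_t(\varphi)$ for $s\ge t$.
 \item For $s\le\hat s$ and $t\le\hat t$, one has $T_\varphi(s,\hat t)-T_\varphi(s,t)\le T_\varphi(\hat s,\hat t)-T_\varphi(\hat s,t)$.
 \item $T_\varphi(s,t)$ depends on $\varphi$ only through its restriction to $\A_s$.
\end{enumerate}
Moreover, it is the largest such function: if $\tilde T_\psi(s,t)$ is defined for all states $\psi$ and all $s,t$ with $S_t(\psi)<\infty$, and satisfies (b)--(d), then $\tilde T_\varphi\le T_\varphi$.
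\end{lemma}

\begin{proof}
By monotonicity of the entropy, $0\le e_s(a,b)\le S_b(\varphi)-S_a(\varphi)$, and the upper bound is attained if $b\le s$. Also, $e_s(a,c)\ge e_s(a,b)+e_s(b,c)$ for $a\le b\le c$. Refining a partition therefore does not increase the sum, and so $\bar e_s(a,c)=\bar e_s(a,b)+\bar e_s(b,c)$. It follows that $T_\varphi$ does not depend on the choice of $a$, that (b) holds, and that
\[
 T_\varphi(s,\hat t)-T_\varphi(s,t)=\bar e_s(t,\hat t)\ge0 .
\]
The set of states in \eqref{eq:e} shrinks as $s$ grows, so $\bar e_s$ increases with $s$. This gives (a) and (c), and (d) is clear.

For maximality, let $s\le a\le b$ and let $\psi$ be as in \eqref{eq:e}. Using (d), (c) and (b) in turn,
\[
 \tilde T_\varphi(s,b)-\tilde T_\varphi(s,a)=\tilde T_\psi(s,b)-\tilde T_\psi(s,a)\le\tilde T_\psi(b,b)-\tilde T_\psi(b,a)=S_b(\psi)-S_a(\psi).
\]
Take the infimum over $\psi$ and sum over a partition of $[s,t]$.
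\end{proof}

\subsection{The second derivative}

Properties (a)--(c) are the ones derived in \cite[Lemma~3.6]{BCD22} from differential modular position. Once they are available, the argument given there yields the estimate; we repeat it for completeness. As in that paper, derivatives in $t$ are called bulk terms, and derivatives involving $s$ boundary terms. Fix a nonnegative $\chi\in C_c^\infty((0,\infty))$ of integral one. For $g\in C_c^\infty(\rbb)$, put $g_\epsilon^\pm(s,t):=\epsilon^{-1}g(t)\chi(\pm(s-t)/\epsilon)$.

\begin{theorem}\label{thm:second}
For every increasing family $(\A_t)$, every state $\varphi$ of finite entropy as above, and every nonnegative $g\in C_c^\infty(\rbb)$, one has in the sense of distributions
\begin{equation}\label{eq:second}
 \limsup_{\epsilon\searrow0}\big\langle(\partial_t^2+\partial_s^2)T_\varphi,g_\epsilon^-\big\rangle
 \le\Big\langle\frac{d^2S_t(\varphi)}{dt^2},g\Big\rangle
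 =\lim_{\epsilon\searrow0}\big\langle\partial_t^2T_\varphi,g_\epsilon^+\big\rangle .
\end{equation}
If $T_\varphi$ is $C^1$, and agrees on $\{s\le t\}$ with a $C^2$ function, then
\begin{equation}\label{eq:smooth}
 \frac{d^2S_t(\varphi)}{dt^2}=\partial_t^2T_\varphi(t-0,t)+\partial_s\partial_tT_\varphi(t-0,t)\ \ge\ \partial_t^2T_\varphi(t-0,t).
\end{equation}
\end{theorem}

\begin{proof}
Being monotone in each variable, $T_\varphi$ is measurable and locally bounded. It lies between $S_{\min(s,t)}(\varphi)$ and $S_{\max(s,t)}(\varphi)$. Hence $T_\varphi(s,t)\to S_t(\varphi)$ as $s\to t$ at every continuity point of $t\mapsto S_t(\varphi)$, thus almost everywhere. Since $(\partial_s+\partial_t)^2g_\epsilon^\pm=(g'')_\epsilon^\pm$, dominated convergence gives
\[
 \big\langle(\partial_s+\partial_t)^2T_\varphi,g_\epsilon^\pm\big\rangle\to\int g''(t)S_t(\varphi)\,dt .
\]
By Lemma~\ref{lem:T}, $\partial_sT_\varphi=0$ for $s>t$, and $\partial_s\partial_tT_\varphi$ is a positive distribution. This proves \eqref{eq:second}. In the $C^1$ case, $\partial_sT_\varphi$ vanishes on the diagonal, so $dS_t(\varphi)/dt=\partial_tT_\varphi(t,t)$. Differentiating along the diagonal gives \eqref{eq:smooth}.
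\end{proof}

\begin{remark}
Suppose that $t\mapsto S_t(\psi)$ is convex, where finite, for every state $\psi$. Then $e_s(a+\delta,b+\delta)\ge e_s(a,b)$ for $\delta>0$. So $T_\varphi(s,\cdot)$ has increasing increments and is convex. The bulk term in \eqref{eq:smooth} is then nonnegative, and the estimate refines convexity.
\end{remark}

\subsection{Coherent states}

It remains to show that Theorem~\ref{thm:second} contains \cite[Proposition~3.7 and Theorem~3.9]{BCD22}. We recall that setting. A real Hilbert space $(\kcal,\tau)$, whose scalar product is a covariance for $\sigma$, is embedded into a complex Hilbert space $\kcal^\oplus$ whose scalar product extends $\tau+i\sigma$. We keep the symbol $\sigma$ for its imaginary part. One takes $\A=\A_\kcal$, $\omega=\omega_{\tau,0}$ and $\A_t=\A_{\lcal_t}$, for an increasing family of closed subspaces $\lcal_t\subset\kcal$. For $f\in\kcal^\oplus$, let $\omega_f$ be the coherent state with mean $2\sigma(f,\cdot)$. Then $S_t(f):=S_t(\omega_f)$ is a closed quadratic form on $\kcal^\oplus$.

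To $\lcal_s$, the authors of \cite{BCD22} associate a projector $Q_s$ whose kernel is the symplectic complement $\lcal_s'\subset\kcal^\oplus$; in the factorial case its image is $\lcal_s$. The pair $(\lcal_s,\lcal_t)$ is in \emph{differential modular position} if the spaces
\[
 \dcal_{st}^+:=\img Q_s\cap\dom S_t,\qquad\dcal_{st}^-:=\lcal_s'\cap\dom S_t
\]
are $S_t$-orthogonal and their sum is dense in $\dom S_t$ for the seminorm $S_t^{1/2}$. In that case, choose $f_n^\pm\in\dcal_{st}^\pm$ with $S_t(f-f_n^+-f_n^-)\to0$. The function used in \cite{BCD22} is $T_f(s,t):=\lim_nS_t(f_n^+)$. It equals $S_t(f)$ for $s\ge t$.

\begin{theorem}\label{thm:agree}
Let $(\lcal_t)$ be any increasing family, let $f\in\bigcap_t\dom S_t$, and let $\varphi=\omega_f$. Then the infimum in \eqref{eq:e} may be restricted to coherent states: for $s\le a\le b$,
\begin{equation}\label{eq:coherent}
 e_s(a,b)=\inf\big\{S_b(f+h)-S_a(f+h):\ h\in\lcal_s'\cap\dom S_b\big\}.
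\end{equation}
If all pairs $(\lcal_s,\lcal_t)$ are in differential modular position, then $T_\varphi=T_f$.
\end{theorem}

\begin{proof}
For $h\in\lcal_s'$, the state $\omega_{f+h}$ agrees with $\omega_f$ on $\A_s$. This gives ``$\le$'' in \eqref{eq:coherent}. Conversely, let $\psi$ be as in \eqref{eq:e}, with covariance $\tau_\psi$ and mean $m_\psi$ on $\lcal_b$. By Proposition~\ref{prop:pyth} and \eqref{eq:split}, for $r\le b$,
\[
 S_r(\psi)=S_{\lcal_r}(\psi\|\psi^G)+S_{\lcal_r}(\omega_{\tau_\psi,0}\|\omega)+S_{\lcal_r}(\omega_{\tau,m_\psi}\|\omega).
\]
All three terms are finite and increase with $r$. By Theorem~\ref{thm:main}, $m_\psi$ is bounded on $\lcal_b$, so there it equals $2\sigma(f+h,\cdot)$ for some $h\in\kcal^\oplus$. We have $h\in\lcal_s'$ because $\psi=\omega_f$ on $\A_s$. The third term is $S_r(f+h)$. Therefore $h\in\dom S_b$ and $S_b(\psi)-S_a(\psi)\ge S_b(f+h)-S_a(f+h)$, which proves \eqref{eq:coherent}.

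Now assume differential modular position, and choose $f_n^\pm\in\dcal_{sb}^\pm$ with $S_b(f-f_n^+-f_n^-)\to0$. Since $S_a\le S_b$, we have $\dcal_{sb}^\pm\subset\dcal_{sa}^\pm$, and the same sequences compute $T_f(s,a)$. The form $q:=S_b-S_a$ on $\dom S_b$ satisfies $0\le q\le S_b$, and $\dcal_{sb}^+$ is $q$-orthogonal to $\dcal_{sb}^-$. For $h\in\dcal_{sb}^-$ it follows that
\[
 q(f+h)=\lim_n\big[q(f_n^+)+q(f_n^-+h)\big]\ge\lim_nq(f_n^+)=T_f(s,b)-T_f(s,a).
\]
The choices $h=-f_n^-$ approach this bound. So $e_s(a,b)=T_f(s,b)-T_f(s,a)$, and the sums in Definition~\ref{def:T} telescope to $T_\varphi=T_f$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Mutual information}

Let $\lcal=\lcal_A\oplus\lcal_B$ with $\sigma(\lcal_A,\lcal_B)=0$. Let $\omega_1$ be quasifree and let $\omega_0$ be the product of its two restrictions. Then $m=0$, the operator $D_0$ is block diagonal, and $X_\lambda$ is off-diagonal. Its off-diagonal block $C_\lambda$ represents the correlations between $A$ and $B$ with respect to the form $\tau_0+i\lambda\sigma$. The states are comparable exactly when $\|C_0\|<1$.

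\begin{example}
If $\|C_0\|<1$, the mutual information of $\omega_1$ is
\[
 S_\lcal(\omega_1\|\omega_0)=-\frac12\int_0^1\Tr\log(1-C_\lambda^*C_\lambda)\,d\lambda ,
\]
and otherwise it is infinite.
\end{example}

\begin{proof}
If $C_\lambda$ is not Hilbert--Schmidt, both sides are infinite. If it is, the nonzero eigenvalues of $X_\lambda$ are $\pm c$, where $c$ runs through the nonzero singular values of $C_\lambda$. Now use $\eta(c)+\eta(-c)=-\log(1-c^2)$ in \eqref{eq:main}.
\end{proof}

For $\sigma=0$, this is the formula of Gelfand and Yaglom \cite{GY59} for Gaussian processes.

\subsection{Hadamard states}\label{sec:hadamard}

Consider the real scalar field of mass $M>0$ in $d+1$ dimensions, $d\ge1$. We describe it by Cauchy data $f=(u,p)\in C_c^\infty(\rbb^d,\rbb^2)$. With $\varepsilon=(M^2-\nabla^2)^{1/2}$, the symplectic form and the covariance of the vacuum $\omega_0$ are
\[
 \sigma(f_1,f_2)=\frac12\int(p_1u_2-u_1p_2)\,dx,\qquad\tau_0(f,f)=\frac12\int(u\,\varepsilon u+p\,\varepsilon^{-1}p)\,dx .
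\]
We call a quasifree state $\omega_1$ \emph{Hadamard} if $m_1$ and $\tau_1-\tau_0$ have smooth integral kernels. Such states are locally quasi-equivalent to the vacuum \cite{Ver94}. Our formula gives a statement about their entropy.

\begin{example}\label{ex:hadamard}
Let $\bcal\subset\rbb^d$ be an open ball and $\lcal=C_c^\infty(\bcal,\rbb^2)$. Then $S_\lcal(\omega_1\|\omega_0)<\infty$ for every quasifree Hadamard state $\omega_1$.
\end{example}

\begin{proof}
Choose an open cube containing $\bar\bcal$, and a half-space containing its closure. Let $\lcal_W\supset\lcal$ be the space of data supported in this half-space, and let $D_W$, $K_W$ be the operators of Sec.~\ref{sec:single} for $\lcal_W$ and the vacuum. By the Bisognano--Wichmann theorem \cite{BW75}, $K_W$ is $2\pi$ times a boost generator. On Cauchy data, $iK_W$ is therefore a differential operator with smooth coefficients.

Let $g\in\lcal_W$, and let $\ell=2\sigma(g,\cdot)$, restricted to $\lcal$. Restriction decreases the norms \eqref{eq:xlambda}, so
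\[
 \|\ell\|_\lambda^2\le4\langle g,(1-\lambda|D_W|)^{-1}g\rangle .
\]
For $a=\tanh(k/2)$ we have $1-\lambda|a|\ge\max(1-\lambda,e^{-|k|})$. Integrating over $\lambda$, we find for every $C\ge1$ a constant $C'$ with
\begin{equation}\label{eq:boost}
 \int_0^1\log\Big(\frac{2eC}{1-\lambda}\Big)\|\ell\|_\lambda^2\,d\lambda\le C'\big(\|g\|^2+\|K_Wg\|^2\big).
\end{equation}

Take a smooth cutoff function that is supported in the cube and equals one on $\bcal$. Multiply the kernel of $\tau_1-\tau_0$ by it in both variables, and expand the product in a real Fourier series on the cube. Multiply each trigonometric function by the cutoff as well, which changes nothing on $\bcal$. The Fourier coefficients decay rapidly, while the norms on the right of \eqref{eq:boost} grow polynomially with the frequency. After polarization, we obtain on $\lcal$
\[
 \tau_1-\tau_0=\sum_j\pm\,\ell_j\otimes\ell_j,\qquad\ell_j=2\sigma(g_j,\cdot),\qquad\sum_j\big(\|g_j\|^2+\|K_Wg_j\|^2\big)<\infty .
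\]
In the same way, $m=2\sigma(g,\cdot)$ on $\lcal$ for some $g\in\lcal_W$.

In particular, $m$ is bounded and $\tau_1=\langle\cdot,(1+X)\,\cdot\rangle$ with $X$ of trace class. The states are thus comparable unless $1+X$ has a kernel. A real vector $f$ in this kernel has $\tau_1(f,f)=0$, so $\sigma(f,\cdot)$ vanishes on $\lcal$. Being also in the closure of $\lcal$, the vector $f\in H^{1/2}\oplus H^{-1/2}$ is supported on $\partial\bcal$. No nonzero element of $H^{-1/2}(\rbb^d)$ is supported on a smooth hypersurface, so $f=0$. Corollary~\ref{cor:nuclear} and \eqref{eq:boost} now give the claim.
\end{proof}

The vacuum cannot be replaced by an arbitrary Hadamard state here. Let $F\subset\lcal$ be a two-dimensional symplectic subspace, $\Pi$ the projector onto $F$ along its symplectic complement, and $\tau_F$ the covariance of a pure state on $\A_F$ that differs from the restriction of $\omega_0$. Then
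\[
 \tau_1:=\tau_0((1-\Pi)\,\cdot,(1-\Pi)\,\cdot)+\tau_F(\Pi\,\cdot,\Pi\,\cdot)
\]
is a covariance, and $\tau_1-\tau_0$ has a smooth kernel of finite rank. But $\omega_{\tau_1,0}$ is pure on $\A_F$, so $S_\lcal(\omega_0\|\omega_{\tau_1,0})=\infty$.

\subsection{Spacelike translated wedges}

Now let $d=1$ and $\kcal=H^{1/2}\oplus H^{-1/2}$, and let $\lcal_t$ be the closure of the data supported in $(-\infty,t)$. The vacuum is pure, so we can take $\kcal^\oplus=\kcal$, and the $\lcal_t$ are factorial. For smooth compactly supported $g=(u,p)$, it is known \cite{CLR20} that
\begin{equation}\label{eq:wedge}
 S_t(g)=\int_{-\infty}^t\ecal_r(g)\,dr,\qquad\ecal_r(g):=\pi\int_{-\infty}^r\big(p^2+u'^2+M^2u^2\big)\,dx .
\end{equation}
The next example lies outside the scope of \cite{BCD22}. A related minimization over extensions of a wave appears in \cite{HLM26a}.

\begin{example}
No pair $(\lcal_s,\lcal_t)$ with $s<t$ is in differential modular position. For $\varphi=\omega_f$ with $f=(u,p)$ smooth and compactly supported, and for $s\le t$,
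\begin{equation}\label{eq:wedgeT}
 T_\varphi(s,t)=\pi\int_{-\infty}^s(t-x)\big(p^2+u'^2+M^2u^2\big)\,dx+\pi\,u(s)^2\log\cosh M(t-s).
\end{equation}
\end{example}

\begin{proof}
Smooth compactly supported data are dense and boost invariant. They are thus a core for the modular generator of $\lcal_b$, and by \cite[Lemma~2.12]{BCD22} a core for the form $S_b$. Taking limits, we see that every $g\in\dom S_b$ is locally of class $H^1\oplus L^2$ on $(-\infty,b)$, and that \eqref{eq:wedge} holds for it when $t\le b$. Conversely, since $S_b$ is closed, its domain contains all compactly supported data in $H^1\oplus L^2$.

Let $s<t$. The first component of a vector in $\dcal_{st}^\pm$ is continuous near $s$ and vanishes on one side of $s$, hence at $s$. But evaluation of that component at $s$ is a nonzero $S_t$-continuous functional. So $\dcal_{st}^++\dcal_{st}^-$ is not dense.

Next, $g-f\in\lcal_s'$ means that $g=f$ on $(-\infty,s)$. For $r>s$, the minimum of $\ecal_r(g)$ under this constraint is attained by the data $\big(u(s)\cosh M(r-x)/\cosh M(r-s),\,0\big)$ on $(s,r)$. Its value is
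\[
 N(r)=\ecal_s(f)+\pi M\,u(s)^2\tanh M(r-s).
\]
The minimizer extends to compactly supported data in $H^1\oplus L^2$. So \eqref{eq:coherent} gives $\int_a^bN(r)\,dr\le e_s(a,b)\le(b-a)N(b)$ for $s\le a<b$. Refining the partitions, we get $T_\varphi(s,t)=S_s(f)+\int_s^tN(r)\,dr$, which is \eqref{eq:wedgeT}.
\end{proof}

The function $T_\varphi$ is $C^1$, and \eqref{eq:smooth} reads
\[
 \frac{d^2S_t(f)}{dt^2}=\underbrace{\pi M^2u(t)^2}_{\text{bulk term}}+\underbrace{\pi\big(p(t)^2+u'(t)^2\big)}_{\text{boundary term}} .
\]
So the decomposition separates the mass term of the energy density from the derivative terms, and the lower bound is strictly positive wherever $u(t)\neq0$.

\section{Conclusions}\label{sec:conclusions}

We have determined the relative entropy for all pairs of quasifree states on all CCR algebras, together with the exact condition for its finiteness. We have also extended the bulk and boundary estimates of \cite{BCD22} to arbitrary families of algebras. Differential modular position is not needed for these estimates. Its role is to make the minimization in Definition~\ref{def:T} solvable by a single projector.

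Some questions remain. For a state that is not quasifree, Proposition~\ref{prop:pyth} leaves the term $S_\lcal(\psi\|\psi^G)$ uncomputed. Theorem~\ref{thm:second} gives no sign for the bulk term, which can be negative \cite[Sec.~5]{BCD22} and has to be evaluated in each model. Finally, Sec.~\ref{sec:hadamard} shows that some Hadamard reference states give finite local entropy to all quasifree Hadamard states, while others do not. It would be interesting to characterize the first class on curved spacetimes.

\appendix
\section{Properties of the relative entropy}

For states $\psi,\omega$ on a unital $C^*$-algebra $\A$, the relative entropy $S(\psi\|\omega)$ is Araki's entropy of their normal extensions to $\A^{**}$. We use the following standard facts; see \cite[Ch.~5]{OP04} and \cite[Appendix~A]{BCD22}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}[(a)]
 \item $S(\psi\|\omega)$ can be computed on $\pi(\A)''$, for any representation $\pi$ in which both states are normal. If it is finite, then the support of $\psi$ is contained in that of $\omega$; in particular, $\psi$ is normal in the GNS representation of $\omega$.
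 \item $S$ is jointly weak$^*$ lower semicontinuous. It does not increase when both states are composed with a unital completely positive map, such as the inclusion of a subalgebra.
 \item If an increasing net of unital $C^*$-subalgebras has dense union in $\A$, then the entropies of the restricted states increase to $S(\psi\|\omega)$.
 \item Let $\psi,\omega$ be normal states with densities $\rho,\rho'$ on the algebra $\mcal$ of Sec.~\ref{sec:finite}. If $\omega$ is faithful and $\psi(|\log\rho'|)<\infty$, then $H(\rho)\in[-\infty,\infty)$ is defined, and $S(\psi\|\omega)=-H(\rho)-\psi(\log\rho')$.
\end{enumerate}
\end{lemma}

\end{document}
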